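\documentclass[a4paper]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[totalwidth=17cm,totalheight=24cm]{geometry}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\dr}{\partial}
\newcommand{\tr}{\mbox{tr}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{df}[prop]{Definition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{question}[prop]{Question}

\begin{document}

\title{Particles obstruct constant mean curvature foliations\\
of almost-Fuchsian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A conjecture attributed to Thurston says that every almost-Fuchsian manifold
is foliated by closed surfaces of constant mean curvature. We show that this
is false for the almost-Fuchsian manifolds with particles introduced by
Krasnov and Schlenker. A single particle of arbitrarily small mass can prevent
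the existence of such a foliation. So can two particles of angle slightly
less than $\pi$, and in this case the counterexamples fill an open subset of
the cotangent bundle of Teichm\"uller space. The examples exist in every genus
$g\geq 2$, and their principal curvatures are bounded by a universal constant
smaller than $1$. The conjecture for non-singular manifolds is not settled
here.

\bigskip

\begin{center} {\bf R\'esum\'e} \end{center}

Une conjecture attribu\'ee \`a Thurston affirme que toute vari\'et\'e presque
fuchsienne est feuillet\'ee par des surfaces ferm\'ees \`a courbure moyenne
constante. On montre que cet \'enonc\'e devient faux, en tout genre $g\geq 2$,
en pr\'esence d'une particule de masse arbitrairement petite, ou de deux
particules d'angle un peu inf\'erieur \`a $\pi$.
\end{abstract}

\tableofcontents

\section{Introductions, results}

\subsection{A mathematical introduction}

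\paragraph{Thurston's conjecture.}

A quasi-Fuchsian manifold is {\it almost-Fuchsian} if it contains a closed
minimal surface with principal curvatures in $(-1,1)$. Uhlenbeck \cite{uhl}
proved that this minimal surface is unique, and that its equidistant surfaces
foliate the manifold. A conjecture attributed to Thurston asserts that there
is a second canonical foliation, by closed surfaces of constant mean curvature
(CMC); see \cite{cms,hlz}.

The ends of any quasi-Fuchsian manifold have such a foliation, by Mazzeo and
Pacard \cite{mp}. The conjecture was proved near the Fuchsian locus by
Choudhury, Mazzoli and Seppi \cite{cms}, and under a universal $C^1$ bound on
the second fundamental form by Huang, Lin and Zhang \cite{hlz}. Wang and
Huang \cite{wang,hw} constructed quasi-Fuchsian manifolds with no CMC
foliation. Their examples contain several minimal surfaces, so they are not
almost-Fuchsian.

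\paragraph{Particles.}

Krasnov and Schlenker \cite{ks} extended Uhlenbeck's theory to manifolds with
``particles'', which are conical singularities along infinite lines. For fixed
angles in $(0,\pi)$, the almost-Fuchsian manifolds with $n$ particles are
parameterized by an open subset of $T^*\cT_{g,n}$. They also asked whether
anti-de Sitter and de Sitter manifolds with particles have CMC foliations.

Much of the non-singular theory has since been extended to angles less than
$\pi$. This includes simultaneous uniformization \cite{ms,ls} and the
foliation of hyperbolic ends by surfaces of constant Gauss curvature
\cite{cs}. It also includes the CMC foliations of anti-de Sitter, de Sitter
and Minkowski manifolds, by Chen and Tamburelli \cite{ct}. One could therefore
expect Thurston's conjecture to hold with particles. It does not.

\begin{thm} \label{tm:main}
There are constants $k_0<1$ and $\epsilon>0$ with the following properties,
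for every genus $g\geq 2$.
\begin{enumerate}
\item For every $\theta\in(2\pi-\epsilon,2\pi)$, there is an almost-Fuchsian
manifold of genus $g$ with exactly one particle, of angle $\theta$, which has
no CMC foliation.
\item For every $\theta\in(\pi-\epsilon,\pi)$, there is a non-empty open
subset of $T^*\cT_{g,2}$ whose points correspond to almost-Fuchsian manifolds
with two particles of angle $\theta$ and with no CMC foliation.
\end{enumerate}
In both cases the principal curvatures of the minimal surface are in
$[-k_0,k_0]$.
\end{thm}

The foliations are understood in a weak sense (Definition \ref{df:fol}). The
mean curvature need not be monotone from leaf to leaf, and the leaves are only
required to be continuous where they cross the particles. So the theorem does
not depend on a choice of boundary condition at the singular lines.

\paragraph{What is not proved.}

We neither prove nor disprove the conjecture for non-singular manifolds. Both
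ranges of angles in Theorem \ref{tm:main} end at a non-singular case:
$\theta=2\pi$ means no particle, and $\theta=\pi$ gives an orbifold with a
smooth double cover. Since $k_0$ does not depend on $\theta$, the theorem
shows that the conjecture, if true, is unstable under arbitrarily small
changes of angle, even at a definite distance from the threshold $k=1$.

\paragraph{Idea of the proof.}

The starting point is the parabolic catenoid of do Carmo and Dajczer
\cite{dcd}. It is a minimal arch over a strip in the boundary at infinity, and
its principal curvatures reach $\pm1$ along its top. Its role as a borderline
almost-Fuchsian surface was used by Nguyen, Schlenker and Seppi \cite{nss}.
The CMC arches over the same strip become infinitely tall as the mean
curvature increases to a critical value $H_0\simeq 0.652$.

We model a thin neck of a closed surface on the catenoid, and put a particle
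on the neck, slightly to one side of the top. As the neck becomes thinner, the
particle acts like a slightly curved mirror. Near $H_0$, the curvature of the
mirror reverses the order of the arches: a taller arch can have smaller mean
curvature. This gives two barriers which are incompatible with any foliation.
The use of the maximum principle to exclude CMC foliations goes back to
\cite{wang,hw}.

Section 2 shows that a CMC foliation has to be almost monotone. Section 3
constructs the barriers in a model, and section 4 constructs closed minimal
surfaces converging to that model. The proof is completed in section 5.

\subsection{Physics introduction}

Moncrief \cite{moncrief} reduced $2+1$ gravity to a Hamiltonian system on
$T^*\cT_g$, using the mean curvature as time. By \cite{ct}, this time function
is still globally defined in the presence of particles of angle less than
$\pi$. The alternative gauge of \cite{ks} uses the surfaces equidistant to a
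minimal or maximal surface. In Euclidean signature, the latter gauge is global
on the whole almost-Fuchsian part of the phase space. Theorem \ref{tm:main}
says that the constant mean curvature gauge is not: with two particles, it
fails on an open subset of that part.

\section{Foliations of almost-Fuchsian cone-manifolds}

\subsection{Definitions}

\paragraph{Almost-Fuchsian data.}

Let $\Sigma$ be a closed Riemann surface with finitely many marked points. Let
$I$ be a conformal metric with conical singularities of angles in $(0,2\pi)$
at those points, and let $q$ be a quadratic differential which is holomorphic
outside them. In a local coordinate $\zeta=x+iy$ we write
$$ I=e^{2U}|d\zeta|^2~,\qquad q=Q\,d\zeta^2~,\qquad k=|Q|e^{-2U}~. $$
Our sign convention is $\Delta=\dr_x^2+\dr_y^2$.

\begin{df}
The pair $(I,q)$ is {\bf almost-Fuchsian} if $\sup k<1$ and if, outside the
marked points, it satisfies the Gauss equation
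\begin{equation}\label{eq:gauss}
\Delta U=e^{2U}+|Q|^2e^{-2U}~.
\end{equation}
\end{df}

We use the following results of \cite[section 4.3]{ks}. For such a pair,
\begin{equation}\label{eq:G}
G=dr^2+e^{2U}\left|\cosh r\,d\zeta+\sinh r\,e^{-2U}\bar Q\,d\bar\zeta\right|^2
\end{equation}
is a hyperbolic cone-metric on $M=\Sigma\times\R$. It is singular along the
lines over the marked points, with the same angles as $I$. The surface
$\{r=0\}$ is minimal, with principal curvatures $\pm k$. These are the
almost-Fuchsian manifolds with particles. For fixed angles in $(0,\pi)$, the
metric $I$ is determined by the conformal structure and by $q$, which has at
most simple poles. This gives the parameterization by an open subset of
$T^*\cT_{g,n}$.

The mean curvature is half the trace of $\nabla\nu$, where $\nu$ is the unit
normal. The level sets of $r$, with normal $\dr_r$, have principal curvatures
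in $(-1,1)$ and mean curvature
\begin{equation}\label{eq:Hr}
H_r(k)=\frac{(1-k^2)\tanh r}{1-k^2\tanh^2r}~.
\end{equation}

\paragraph{CMC foliations.}

\begin{df} \label{df:fol}
A {\bf CMC foliation} of $M$ is a continuous open map $t:M\to\R$, tending to
$\pm\infty$ as $r\to\pm\infty$, such that each {\bf leaf} $L_s=t^{-1}(s)$:
\begin{itemize}
\item is a closed connected topological surface,
\item meets each singular line in exactly one point,
\item is smooth outside the singular lines, with constant mean curvature
$h(s)$ for the normal pointing into $\{t>s\}$.
\end{itemize}
\end{df}

This includes every product foliation of $M$ by closed CMC surfaces transverse
to the particles. We will often use the following form of the maximum
principle. Let $S$ be a smooth co-oriented surface through a regular point
$p\in L_s$. If, near $p$, the set $\{t<s\}$ is on the negative side of $S$,
then $h(s)\geq H_S(p)$. If $\{t>s\}$ is on the positive side of $S$, then
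$h(s)\leq H_S(p)$.

\subsection{Almost monotonicity}

Let $(D_T,g_0)$ be the closed hyperbolic disc of radius $T$. A
{\it $(T,\delta)$-flat disc} is a conformal immersion of $D_T$ in the regular
part of $\Sigma$ such that the pull-back of $(I,q)$ is $\delta$-close to
$(g_0,0)$ in the $C^1$ norm.

\begin{lemma} \label{lm:mono}
Let $0<h_2<h_1<1$. There are $T,\delta>0$ such that, if $\Sigma$ contains a
$(T,\delta)$-flat disc, then every CMC foliation of $M$ satisfies:
$$ h(s_1)\geq h_1 ~\mbox{ and }~ h(s_2)\leq h_2\quad\Longrightarrow\quad
s_2<s_1~. $$
\end{lemma}

\begin{proof}
Choose $a_2<a_1$ with $h_2<\tanh a_2<\tanh a_1<h_1$, and let
$\eta=(a_1-a_2)/3$. Write the metric of $H^3$ as $G_0=dr^2+\cosh^2r\,g_0$, and
let $D$ be the distance to the center in the $H^2$ factor. The signed
distances $\rho_\pm$ to the planes orthogonal to the axis $\{D=0\}$ at
$r=\pm\eta$ satisfy
$$ \sinh\rho_\pm=\cosh\eta\,\sinh r\mp\sinh\eta\,\cosh r\,\cosh D~. $$
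So $D$ is bounded on $\{\rho_+\geq a_2\}$ and on $\{\rho_-\leq a_1\}$. We take
$T$ larger than both bounds.

Pull back $G$ and $t$ to $D_T\times\R$. By (\ref{eq:G}), $G$ is
$O(\delta)$-close to $G_0$ in the $C^1$ norm of $G_0$, uniformly in $r$. So
the level sets of $\rho_\pm$ have mean curvature $\tanh\rho_\pm+O(\delta)$.

Suppose that the maximum $a$ of $\rho_+$ on the compact set $\{t=s_2\}$ is
larger than $a_2$. It is then attained in the interior of $D_T\times\R$. The
set $\{\rho_+>a\}$ is connected, misses the leaf, and contains the points of
the axis with $r$ large. So $t>s_2$ on it. The maximum principle gives
$h(s_2)\geq\tanh a-O(\delta)>h_2$ for $\delta$ small, a contradiction. It
follows that $t>s_2$ on $\{\rho_+>a_2\}$.

In the same way, $t<s_1$ on $\{\rho_-<a_1\}$. The points of the axis with
$a_2+\eta<r<a_1-\eta$ are in both sets, so $s_2<s_1$.
\end{proof}

\section{The parabolic catenoid and a mirror}

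\subsection{Invariant surfaces}

\paragraph{Arches.}

We use the half-space model of $H^3$, with metric $(dX^2+dy^2+dZ^2)/Z^2$. A
surface invariant under translations in $y$ is described by a curve in the
$(X,Z)$ half-plane.

Let $H\in[0,1)$ and $\tau>0$, and define $\beta_H\in[\pi/2,\pi)$ by
$\cos\beta_H=-H$. Consider the curve parameterized by $|\beta|<\beta_H$ with
\begin{equation}\label{eq:arch}
Z=\tau\sqrt{\frac{\cos\beta+H}{1+H}}~,\qquad
\frac{dX}{d\beta}=\frac{\tau\cos\beta}{2\sqrt{(1+H)(\cos\beta+H)}}~.
\end{equation}
Its Euclidean unit tangent is $(\cos\beta,-\sin\beta)$, and its Euclidean
curvature is $2(1+H)Z/\tau^2$. For the normal $(\sin\beta,\cos\beta)$, the
corresponding surface has principal curvatures $-\cos\beta$ and
$\cos\beta+2H$. So it has constant mean curvature $H$.

We call the point $\beta=0$ the {\it top}, and the ideal point $\beta=\beta_H$
the {\it foot}. We denote by $C(H,\tau,\xi)$ the curve with foot at $X=\xi$.
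Its top has abscissa
$$ \xi-\frac{\tau F(H)}{2\sqrt{1+H}}~,\qquad\mbox{where}\quad
F(H)=\int_0^{\beta_H}\frac{\cos\beta\,d\beta}{\sqrt{\cos\beta+H}}~. $$
The function $F$ is continuous, $F(0)>0$, and $F(H)\to-\infty$ as $H\to1$. Let
$H_0\in(0,1)$ be its smallest zero. (Numerically $H_0\simeq0.652$; the
equation $F=0$ is the closing condition of Euler's figure-eight elastica. We
will not use this.)

Between the top and the foot, $Z$ decreases, while $X$ increases until
$\beta=\pi/2$ and decreases afterwards. Hence, for $H\leq H_0$, the part
$\beta>-\pi/2$ of the curve is embedded.

\paragraph{Normal coordinates.}

For $\mu\geq0$, let $\varphi_\mu$ be the maximal solution of
$$ \varphi''=2\cosh2\varphi~,\qquad\varphi(0)=\mu~,\qquad\varphi'(0)=0~. $$
It is even and convex, and $\varphi'^2=2\sinh2\varphi-2\sinh2\mu$. So it is
defined on a bounded interval $(-b_\mu,b_\mu)$, and both $(b_\mu-x)e^{\varphi}$
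and $(b_\mu-x)\varphi'$ tend to $1$ as $x\to b_\mu$. The pair $U=\varphi(x)$,
$Q=1$ solves (\ref{eq:gauss}). The metric (\ref{eq:G}) becomes
$$ G_\varphi=dr^2+m_+^2dx^2+m_-^2dy^2~,\qquad
m_\pm=e^\varphi\cosh r\pm e^{-\varphi}\sinh r~. $$
It is complete, since $m_\pm\geq e^{\varphi-|r|}$.

Now take $\varphi=\varphi_0$. The curve
$x\mapsto(\int_0^xe^{-2\varphi},e^{-\varphi})$ is the arch (\ref{eq:arch})
with $H=0$ and $\tau=1$, and it generates the parabolic catenoid. Its normal
exponential map
$$ X=\int_0^xe^{-2\varphi}+\frac{e^{-\varphi}\varphi'\sinh r}{m_-}~,\qquad
Z=\frac1{m_-} $$
is an isometry from $G_{\varphi_0}$ onto $H^3$. The set $\{r<0\}$ is the
region under the arch. The normal geodesic at $x=0$ is the line $\{X=0\}$. For
$x\neq0$, the normal geodesic is a half-circle disjoint from this line, whose
endpoints at $r=\pm\infty$ are
$$ X_\pm(x)=\int_0^xe^{-2\varphi}\pm
\frac{e^{-\varphi}\varphi'}{e^\varphi\mp e^{-\varphi}}~. $$
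Since $\varphi_0(x)\sim x^2$, we have
\begin{equation}\label{eq:ends}
X_-(x)\to0\quad\mbox{and}\quad xX_+(x)\to1\qquad\mbox{as }x\to0~.
\end{equation}

\subsection{Two barriers}

\paragraph{Arches meeting a circle.}

Let $W_0$ be the half-circle $\{(\cos\omega-1,\sin\omega):0<\omega<\pi\}$. We
follow an arch from its foot, with $\beta$ decreasing, until it first meets
$W_0$. Let $\beta$ and $\omega$ be the two parameters of the meeting point.

At that point the direction of travel is $(-\cos\beta,\sin\beta)$. Its
component along $W_0$, in the direction of increasing $\omega$, is
$\sin(\beta+\omega)$. The component of the normal to the arch in the same
direction is $\cos(\beta+\omega)$. In particular the intersection is
transverse if $|\beta+\omega|<\pi/2$.

\begin{lemma} \label{lm:angle}
Fix $H\in(0,H_0]$. For $\tau$ small enough, $C(H,\tau,0)$ meets $W_0$, and at
the first meeting point:
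\begin{enumerate}
\item if $H=H_0$, then $-\pi/2<\beta+\omega<0$;
\item if $H<H_0$, then $0<\beta+\omega<\pi/2$.
\end{enumerate}
In both cases $\omega\to0$ as $\tau\to0$.
\end{lemma}

\begin{proof}
The circle $W_0$ lies in $\{X<0\}$. After a dilation of factor $1/\tau$, the
arch does not depend on $\tau$, while $W_0$ converges to the line $\{X=0\}$.

If $H<H_0$, the top has $X<0$. The arch first crosses $\{X=0\}$ at some
$\beta_1\in(0,\pi/2)$, transversally. So $\beta\to\beta_1$ and $\omega\to0$,
which gives (2).

If $H=H_0$, the arch first crosses $\{X=0\}$ at its top, so $\beta\to0$. At
the meeting point, (\ref{eq:arch}) gives $Z\sim\tau$ and
$X\sim\tau\beta/(2(1+H_0))$. The equation of $W_0$ gives $\omega\sim Z$ and
$X\sim-Z^2/2$. Therefore $\beta\sim-(1+H_0)\tau$, and
$\beta+\omega\sim-H_0\tau$. This gives (1).
\end{proof}

\paragraph{The model.}

For $\mu\geq0$ and $x_0>0$ small, set
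$$ \Phi(x)=\varphi_\mu(|x|-x_0)~,\qquad|x|<b:=x_0+b_\mu~. $$
Geometrically, we cut the surface at $-x_0$ and double it. The plane $\{x=0\}$
is the mirror. As distributions,
\begin{equation}\label{eq:kink}
\Phi''=2\cosh2\Phi-2\lambda\delta_0~,\qquad\lambda:=\varphi_\mu'(x_0)>0~.
\end{equation}

\begin{prop} \label{pr:model}
There are $\mu>0$, $x_0>0$, $R>0$, $k'<1$, $0<h_2<h_1<1$, and two smooth
compact embedded arcs $c_1,c_2$ in the half-strip $[0,b)\times\R$, with
coordinates $(x,r)$, such that:
\begin{enumerate}
\item The arc $c_i$ meets $\{x=0\}$ only at its initial point $(0,r_i)$. Near
this point it is a graph $r=w_i(x)$, and
$$ 0<r_1<r_2<R~,\qquad w_1'(0)<0<w_2'(0)~. $$
\item The arc $c_1$ ends at a point $(x_1,R)$, and otherwise lies in
$\{r<R\}$. The arc $c_2$ ends on $\{r=0\}$, and otherwise lies in $\{r>0\}$.
\item Co-orient $c_i$ towards increasing $r$ at its initial point. For the
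metric $G_\Phi$, the surface generated by $c_1$ has mean curvature greater
than $h_1$, and the one generated by $c_2$ has mean curvature less than $h_2$.
\item $x_1>x_0$, $e^{-2\Phi(x_1)}<k'$, and $H_R(k)>h_1$ for all $k\leq k'$.
\end{enumerate}
\end{prop}

\begin{proof}
We start with $\mu=0$, and work in the $(X,Z)$ half-plane. The mirror is the
normal geodesic $W$ to the catenoid at $-x_0$. It lies in $\{X<0\}$, and the
half-strip corresponds to the closed exterior of $W$. Apply the dilation which
makes the radius of $W$ equal to $1$. By (\ref{eq:ends}), as $x_0\to0$, $W$
converges to $W_0$, and $r$ increases with $\omega$ along it. The dilated
catenoid shrinks to the origin. We call $\pm\xi_0$ its ideal endpoints.

The conclusions of Lemma \ref{lm:angle} persist under small changes of $H$,
of the circle (within $\{X<0\}$), and of the foot (within $\xi\geq0$). Indeed
the part $\beta\geq\pi/2$ of the arch stays in $\{X>0\}$, and the remaining
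part up to the transverse meeting point is compact. So we can make the
following choices, in this order.
\begin{itemize}
\item Choose $\tau_2$ as in Lemma \ref{lm:angle} (1). Then choose
$H_2\in(0,H_0)$ so close to $H_0$ that $C(H_2,\tau_2,0)$ still meets $W_0$
with $-\pi/2<\beta+\omega<0$.
\item Choose $H_1\in(H_2,H_0)$. Then choose $\tau_1$ as in Lemma
\ref{lm:angle} (2), so small that $C(H_1,\tau_1,0)$ meets $W_0$ at a smaller
value of $\omega$ than the previous arch.
\item Choose $x_0$ so small that all this remains true for $W$ and the arches
$$ C_1=C(H_1,\tau_1,2\xi_0)~,\qquad C_2=C(H_2,\tau_2,0)~, $$
and that both meeting points are above the catenoid.
\end{itemize}
Consider the part of $C_i$ between $W$ and the foot. Near $W$ it is a graph
$r=w_i(x)$, with normal pointing towards increasing $r$, and $w_i'(0)$ has the
sign of $-\sin(\beta+\omega)$. This gives (1), for any $R>r_2$.

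The foot of $C_2$ is under the catenoid. So $C_2$ meets $\{r=0\}$, and we
define $c_2$ by stopping it the first time it does.

The foot of $C_1$ is outside $[-\xi_0,\xi_0]$, so $r\to+\infty$ along $C_1$.
By (\ref{eq:ends}), this foot is enclosed by the normal geodesic $\{x=x'\}$
if $x'>x_0$ is close enough to $x_0$. So $x>x'$ on $C_1$ near its foot. Fix
$k'\in(e^{-2\Phi(x')},1)$. Choose $R>r_2$ so large that $H_R(k)>H_1$ for all
$k\leq k'$, and that $r<R$ on the compact part of $C_1$ where $x\leq x'$. We
define $c_1$ by stopping $C_1$ the first time it meets $\{r=R\}$. Then
$x_1>x'$.

Finally choose $H_2<h_2<h_1<H_1$. All four statements now hold for $\mu=0$.
As $\mu\to0$, $\varphi_\mu$ converges smoothly to $\varphi_0$ on compact
subsets of $(-b_0,b_0)$. The inequalities are strict and the arcs are compact,
so the statements hold, with the same arcs, for small $\mu>0$.
\end{proof}

These data are fixed from now on, and we set $k_0=e^{-\mu}$. The model has
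principal curvatures at most $e^{-2\mu}<k_0$ in absolute value.

\section{Minimal surfaces with a thin neck}

The singular term in (\ref{eq:kink}) is a line of positive curvature. In this
section we replace it by one or two conical points on a short closed curve.

\subsection{The conformal data}

\paragraph{Collars.}

Let $g_0$ be a smooth hyperbolic metric on $\Sigma$, and let $\gamma$ be a
simple closed geodesic. Write its length as $\pi\ell/2b$. The annular cover
associated to $\gamma$ is then the cylinder
$$ |x|<b~,\quad y\in\R/\ell\Z~,\qquad
g_0=\frac{(\pi/2b)^2\,|d\zeta|^2}{\cos^2(\pi x/2b)}~. $$
If $D$ is the distance to $\gamma=\{x=0\}$, then
$|d\zeta^2|_{g_0}=(2b/\pi)^2\cosh^{-2}D$. By the collar lemma, $\{D<D_\ell\}$
embeds in $\Sigma$, where $D_\ell$ depends only on $\ell$ and tends to
$\infty$ as $\ell\to0$. Let $\chi$ be a function of $D$, with values in
$[0,1]$ and uniformly bounded derivatives, equal to $1$ for $D\leq D_\ell-2$
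and to $0$ for $D\geq D_\ell-1$.

Each lift of $\gamma$ to $H^2$ determines a copy of $d\zeta^2$. Their sum is a
holomorphic quadratic differential $q_\gamma$ on $\Sigma$, the Petersson series
of $\gamma$. The next estimate is classical, see e.g. \cite{wolpert}.

\begin{lemma} \label{lm:series}
$\sup_\Sigma|q_\gamma-\chi\,d\zeta^2|_{g_0}\to0$ as $\ell\to0$, uniformly in
$(\Sigma,g_0,\gamma)$.
\end{lemma}

\begin{proof}
Let $p\in H^2$. The $D_\ell$-neighborhoods of the lifts of $\gamma$ are
disjoint, so at most one lift is at distance less than $D_\ell$ from $p$. If
a lift is at distance $D\geq D_\ell$, its neighborhood contains a unit ball
centered at distance $D-D_\ell+1$ from $p$. The function $e^{-2d(p,\cdot)}$ is
integrable on $H^2$. Integrating it over those disjoint balls shows that
$\sum e^{-2D}\leq Ce^{-2D_\ell}$, where the sum is over the lifts with
$D\geq D_\ell$. The lemma follows.
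\end{proof}

\paragraph{Admissible sequences.}

\begin{df}
Let $N\in\{1,2\}$. A sequence $(\Sigma,g_0,\gamma,q,\alpha)_n$, where $q$ is a
holomorphic quadratic differential on $\Sigma$ and $\alpha>0$, is
{\bf admissible} if
$$ \ell\to0~,\qquad\sup_\Sigma|q-q_\gamma|_{g_0}\to0~,\qquad
\lambda_n:=\frac{\pi N\alpha}{\ell}\to\lambda~. $$
The marked points are the $N$ points $\zeta=ij\ell/N$, $0\leq j<N$, of
$\gamma$.
\end{df}

The genus may depend on $n$, and we omit the index $n$ when possible. Note
that $\alpha\to0$. On the collar, $d$ denotes the distance to the marked
points for the flat metric $|d\zeta|^2$. By Lemma \ref{lm:series} and the
Cauchy estimates, $Q\to1$ in $C^1$ on $\{|x|\leq b'\}$, for every $b'<b$. The
constants $c,C>0$ are independent of $n$ unless stated otherwise.

\subsection{The Gauss equation}

\begin{prop} \label{pr:gauss}
Consider an admissible sequence. For $n$ large there is a conformal metric
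$I$, with cone angle $2\pi(1-\alpha)$ at the marked points, such that $(I,q)$
is almost-Fuchsian. Moreover:
\begin{enumerate}
\item $k\leq\chi e^{-2\Phi}+o(1)$ uniformly on $\Sigma$; in particular
$k\leq k_0$.
\item $U-\Phi\to0$ in $C^1$ on $\{b''\leq|x|\leq b'\}$, for all
$0<b''<b'<b$.
\item On $\{|x|\leq x_0\}$, we have $U\geq-C$, $e^{2U}\leq Cd^{-1/4}$ and
$|dU|\leq C(1+\ell/d)$.
\item For any $T,\delta>0$, $\Sigma$ contains a $(T,\delta)$-flat disc when
$n$ is large.
\item If $N=2$, and if $\sigma$ is an isometric involution of $(\Sigma,g_0)$
which preserves $q$ and acts on the collar by $\zeta\mapsto-\zeta$, then
$\sigma$ preserves $I$.
\end{enumerate}
\end{prop}

\begin{proof}
We look for $I=e^{2u}g_0$. Let $\Delta_0$ be the Laplacian of $g_0$. The
equation to solve is
\begin{equation}\label{eq:u}
\Delta_0u=f(u)-1-2\pi\alpha\sum_j\delta_j~,\qquad
f(u):=e^{2u}+|q|_{g_0}^2e^{-2u}~,
\end{equation}
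where the $\delta_j$ are the Dirac masses at the marked points. For a function
on $\Sigma$, let $\|\cdot\|$ be the supremum of the $L^4$ norms of its lift
over the unit balls of $H^2$.

\medskip\noindent{\it An approximate solution.}
Define $u_*$ by $e^{2\Phi}|d\zeta|^2=e^{2u_*}g_0$. The behavior of
$\varphi_\mu$ at $b_\mu$ shows that $u_*$ and $|du_*|_{g_0}$ tend to $0$ as
$|x|\to b$. Outside $\gamma$, $u_*$ solves (\ref{eq:u}) with $d\zeta^2$ in
place of $q$, so $\Delta_0u_*$ also tends to $0$. Set
$$ P:=\lambda|x|-\alpha\log\left|2\sinh\frac{\pi N\zeta}{\ell}\right|
=(\lambda-\lambda_n)|x|-\alpha\log\left|1-e^{-2\pi N(|x|+iy)/\ell}\right|~. $$
By the first expression, $\Delta P$ is the sum of the point masses
$-2\pi\alpha\,\delta_j$ and of a line mass $2\lambda$ on $\gamma$. The latter
cancels the singular term of (\ref{eq:kink}). By the second expression,
$P\geq-o(1)$, and $P\to0$ in $C^2$ away from $\{x=0\}$. Since
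$|1-e^{-2\pi N(|x|+iy)/\ell}|\geq c\min(1,d/\ell)$ and $\alpha=O(\ell)$, it
also gives, for $n$ large,
\begin{equation}\label{eq:P}
e^{2P}\leq Cd^{-1/8}\leq C|x|^{-1/8}~,\qquad|dP|\leq C(1+\ell/d)~.
\end{equation}

Fix an even cut-off function $\chi_0(x)$, with values in $[0,1]$, equal to $1$
on $[-x_0,x_0]$ and compactly supported in $(-b,b)$. Define
$$ u_a:=\chi u_*+\chi_0P~,\qquad
E:=\Delta_0u_a-f(u_a)+1+2\pi\alpha\sum_j\delta_j~. $$
The singular terms cancel, so $E$ is a function. It tends to $0$ uniformly
outside any fixed neighborhood $\{|x|<b''\}$ of $\gamma$, by Lemma
\ref{lm:series} and the decay of $u_*$. Near $\gamma$ it is bounded by
$C|x|^{-1/8}$. Hence $\|E\|\to0$.

\medskip\noindent{\it Correction.}
Let $v_0$ solve $(1-\Delta_0)v_0=E$. The Green function of $1-\Delta_0$ on
$H^2$ has a logarithmic pole, and decays with exponent $(1+\sqrt5)/2>1$. So
H\"older's inequality on unit balls gives
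$\varepsilon:=\sup|v_0|\leq C\|E\|\to0$.

For $u=u_a+v$, equation (\ref{eq:u}) reads
\begin{equation}\label{eq:v}
\Delta_0v=f(u_a+v)-f(u_a)-E~.
\end{equation}
We have $|q|_{g_0}e^{-2u_a}\leq\chi e^{-2\Phi}+o(1)\leq e^{-2\mu}+o(1)$. So,
for $n$ large and $v\geq-\mu/4$, we have $|q|_{g_0}e^{-2u}\leq k_0$ and
$$ f'(u)=2e^{2u}\left(1-|q|^2_{g_0}e^{-4u}\right)\geq\kappa~, $$
where $\kappa>0$ does not depend on $n$. The functions
$v_\pm=v_0\pm(1+1/\kappa)\varepsilon$ satisfy $\Delta_0v_\pm=v_0-E$ and
$\pm(f(u_a+v_\pm)-f(u_a))\geq\varepsilon$. They are therefore a supersolution
and a subsolution of (\ref{eq:v}).

The coefficients of (\ref{eq:v}) are in $L^4$, so the usual method (as in
\cite{kw}) gives a solution $v\in W^{2,4}$ with $v_-\leq v\leq v_+$. Explicitly,
let $\hat v$ be $v$ truncated between $v_-$ and $v_+$. Schauder's theorem
gives a solution of $\Delta_0v-v=f(u_a+\hat v)-f(u_a)-E-\hat v$, and the
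maximum principle gives $\hat v=v$. Since $f$ is increasing in this range, the
solution is unique there. This proves (5), because $u_a$ is invariant under
$\sigma$.

\medskip\noindent{\it Estimates.}
We have $\sup|v|\to0$, and then $\|\Delta_0v\|\to0$ by (\ref{eq:P}) and
(\ref{eq:v}). Interior estimates on unit balls of $H^2$ show that $v\to0$ in
$C^1$. The function $u$ is smooth outside the marked points. Near each of
them, $u+\alpha\log d$ is continuous, so the cone angle is $2\pi(1-\alpha)$.

Statements (1) and (2) now follow from the definition of $u_a$. Statement (3)
follows from (\ref{eq:P}), since $U=\Phi+P+v$ for $|x|\leq x_0$. For (4), take
a disc of radius $T$ in $H^2$ whose center is at distance $D_\ell/2$ from a
lift of $\gamma$. On this disc $u$ and $q$ tend to $0$ in $C^1$.
\end{proof}

We call $M_n$ the almost-Fuchsian manifold defined by $(I,q)$.

\section{Non-existence of CMC foliations}

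\subsection{Barriers near the particles}

The metrics of the $M_n$ do not converge in $C^1$ near the mirror, so the
barriers have to be modified there. On the collar, set
$$ z(y):=\left(\frac{\ell}{\pi N}\right)^2\sin\frac{\pi Ny}{\ell}~,\qquad
\varrho:=\sqrt{x^2+z(y)^2}~,\qquad\psi:=\varrho^{3/2}~. $$
The function $\psi$ is well defined, and smooth outside the marked points. It
converges uniformly to $|x|^{3/2}$. For $n$ large we have $|z'|\leq1$,
$|z''|\leq1$ and $c_nd\leq\varrho\leq d$, for some $c_n>0$ depending on $n$.

\begin{lemma} \label{lm:psi}
There is $\eta_0>0$ such that, for $n$ large, the following holds at the
regular points of $M_n$ with $|x|\leq\eta_0$ and $|r|\leq R$. For the normal
pointing towards increasing $r$, the level sets of $r+\psi$ have mean
curvature greater than $1$, and those of $r-\psi$ have mean curvature less
than $-1$.
\end{lemma}

\begin{proof}
The Hessian of the function $|\cdot|^{3/2}$ on $\R^2$ is at least
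$\frac34|\cdot|^{-1/2}$ times the identity. So the flat derivatives of $\psi$
satisfy
$$ |d\psi|\leq\tfrac32\varrho^{1/2}~,\qquad
\dr^2\psi\geq\tfrac34\varrho^{-1/2}dx^2-\tfrac32\varrho^{1/2}dy^2~. $$
Write $G=dr^2+e^{2U}\hat g$. By (\ref{eq:G}), for $|r|\leq R$, $\hat g$ is
uniformly equivalent to $|d\zeta|^2$. Its derivative in $r$ is bounded, and its
derivatives in $x$ and $y$ are $O(1+|dU|)$. So the Hessian $\nabla^2\psi$ of
$\psi$ for $G$ differs from $\dr^2\psi$ by a tensor of $G$-norm at most
$$ C\varrho^{1/2}\left(e^{-2U}(1+|dU|)+e^{-U}\right)~. $$
The Hessian of $r$ is bounded.

Let $\Pi$ be a plane tangent to a level set of $r\pm\psi$. For $\eta_0$ small,
Proposition \ref{pr:gauss} (3) gives $|d\psi|_G\leq1$, so $\Pi$ has slope at
most $1$. The restriction of $dx$ to $\Pi$ therefore has squared norm at least
$ce^{-2U}$. Using Proposition \ref{pr:gauss} (3) again, with $\varrho\leq d$,
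we get
$$ \pm\,\tr_\Pi\nabla^2(r\pm\psi)\geq
e^{-2U}\varrho^{-1/2}\left(c-C(\varrho+\ell)\right)-C
\geq c'\varrho^{-1/4}-C $$
when $\eta_0$ and $\ell$ are small. The mean curvature is this trace divided
by $2|\nabla(r\pm\psi)|\leq2\sqrt2$. Since $\varrho\leq\eta_0+\ell^2$, the
lemma follows.
\end{proof}

The next lemma is a removable singularity statement. It prevents a leaf from
touching those barriers on a particle.

\begin{lemma} \label{lm:sing}
Suppose that $\alpha<1/4$. Let $L$ be a leaf of a CMC foliation of $M_n$,
meeting a singular line at $p$. Then neither $r\leq r(p)-\psi$ nor
$r\geq r(p)+\psi$ can hold on a neighborhood of $p$ in $L$.
\end{lemma}

\begin{proof}
Here $n$ is fixed, and the constants may depend on it. By symmetry it is
enough to exclude the first inequality. Let $h$ be the mean curvature of $L$,
and let $\rho$ be the distance to $p$ in $M_n$. Near $p$, and outside the
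singular line, $\nabla^2\rho=\coth\rho\,(G-d\rho^2)$, as in $H^3$. Set
$J=\log\tanh(\rho/2)$ and $a=\langle\nabla\rho,\nu\rangle/\sinh\rho$. On
$L\setminus\{p\}$, for $\rho$ small,
$$ \Delta_Lr\geq-2-2|h|~,\qquad\Delta_L\cosh\rho\geq1~,\qquad
\Delta_LJ=2a^2\cosh\rho-2ha\geq-h^2/2~. $$
Let $K=3+2|h|+h^2$ and $\Psi=r+K(\cosh\rho-1)$. For $0<\varepsilon\leq1$, the
function $\Psi+\varepsilon J$ is strictly subharmonic on $L$ near $p$, and it
tends to $-\infty$ at $p$. So, for $\rho_0$ small, its maximum on
$L\cap\{0<\rho\leq\rho_0\}$ is attained where $\rho=\rho_0$. Letting
$\varepsilon\to0$ and using the continuity of $\Psi$, we obtain
\begin{equation}\label{eq:max}
r(p)=\Psi(p)\leq\max_{L\cap\{\rho=\rho_0\}}\Psi~.
\end{equation}

Now suppose that $\Lambda:=r(p)-r\geq\psi\geq cd^{3/2}$ on $L$ near $p$. Then
$\Lambda>0$ except at $p$. Moreover $\rho\leq\Lambda+Cd^{1-\alpha}$, so that
$$ \rho^2\leq C\left(\Lambda^2+\Lambda^{4(1-\alpha)/3}\right)=o(\Lambda)~. $$
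Hence $\Psi<r(p)$ on a punctured neighborhood of $p$ in $L$. This contradicts
(\ref{eq:max}).
\end{proof}

\subsection{The obstruction}

\begin{thm} \label{tm:seq}
For every admissible sequence, $M_n$ has no CMC foliation when $n$ is large.
\end{thm}

\begin{proof}
{\it Two closed sets.}
The arc $c_1$ cuts off a compact region $V_1$ from $\{x\geq0,\,r\leq R\}$. The
arc $c_2$ cuts off a compact region $V_2$ from $\{x\geq0,\,r\geq0\}$. The
normal to $c_1$ points into $V_1$, and the normal to $c_2$ points out of
$V_2$, as one sees at their initial points. For $n$ large we can define closed
subsets of $M_n$ by
$$ A_1:=\{r\geq R\}\cup\{(|x|,r)\in V_1\}~,\qquad
A_2:=\{r\leq0\}\cup\{(|x|,r)\in V_2\}~. $$

Choose $\eta\in(0,\eta_0)$, independent of $n$, so small that the part of
$c_i$ in $\{x\leq\eta\}$ is the graph of $w_i$, with values in $(0,R)$. Since
$w_1'(0)<0<w_2'(0)$, we can also arrange that there are numbers $r_1',r_2'$
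with
$$ w_1(\eta)+\eta^{3/2}<r_1'<r_1~,\qquad r_2<r_2'<w_2(\eta)-\eta^{3/2}~. $$
Over $\{|x|\leq\eta\}$ we enlarge $A_1$ and $A_2$, replacing them by
$$ \left\{r\geq\min\left(w_1(|x|),\,r_1'-\psi\right)\right\}\qquad\mbox{and}
\qquad\left\{r\leq\max\left(w_2(|x|),\,r_2'+\psi\right)\right\}~. $$
For $n$ large, this changes nothing near $|x|=\eta$. There is also an
$\eta'>0$, independent of $n$, such that the terms containing $\psi$ are the
only relevant ones for $|x|\leq\eta'$. The sets $A_1$ and $A_2$ intersect,
because $r_1<r_2$.

\medskip\noindent{\it Their boundaries.}
We claim that, for $n$ large, through each regular point $p\in\dr A_1$ there
passes a smooth surface with mean curvature greater than $h_1$ at $p$, whose
positive side is contained in $A_1$ near $p$. There are three cases.
\begin{itemize}
\item If $r(p)=R$, then $p$ is outside the collar or has $|x|\geq x_1$. So
$k<k'$ there, by Propositions \ref{pr:gauss} (1) and \ref{pr:model} (4). We
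use the surface $\{r=R\}$.
\item If $|x|\leq\eta$ and $p$ is on the graph of $r_1'-\psi$, we use this
graph and Lemma \ref{lm:psi}.
\item Otherwise $p$ is on the surface generated by $c_1$, and $|x|\geq\eta'$.
On this compact region the metrics converge to $G_\Phi$ in $C^1$, by
Proposition \ref{pr:gauss} (2). We use Proposition \ref{pr:model} (3).
\end{itemize}
In the same way, through each regular point of $\dr A_2$ there passes a smooth
surface with mean curvature less than $h_2$, whose negative side is locally
contained in $A_2$. It is either the minimal surface $\{r=0\}$, or the graph
of $r_2'+\psi$, or the surface generated by $c_2$.

\medskip\noindent{\it Conclusion.}
Suppose that $t$ is a CMC foliation of $M_n$. Since $r$ is bounded below on
$A_1$ and above on $A_2$, we can define
$$ s_1:=\min_{A_1}t~,\qquad s_2:=\max_{A_2}t~. $$
Then $s_1\leq s_2$, because $A_1\cap A_2\neq\emptyset$.

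As $t$ is open, $s_1$ is attained at a point $p_1\in\dr A_1$. The set
$\{t<s_1\}$ misses $A_1$, and $L_{s_1}$ is contained in its closure. If $p_1$
were singular, we would have $r(p_1)=r_1'$ and $r\leq r_1'-\psi$ on $L_{s_1}$
near $p_1$. This is excluded by Lemma \ref{lm:sing}. So $p_1$ is regular, and
the maximum principle gives $h(s_1)>h_1$. The same argument for $A_2$ gives
$h(s_2)<h_2$.

By Proposition \ref{pr:gauss} (4), Lemma \ref{lm:mono} applies when $n$ is
large. It gives $s_2<s_1$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{tm:main}}

\paragraph{One light particle.}

Take $N=1$. Given $g\geq2$ and $\theta<2\pi$, set $\alpha=1-\theta/2\pi$ and
$\ell=\pi\alpha/\lambda$. Choose a hyperbolic surface of genus $g$ with a
simple closed geodesic $\gamma$ of length $\pi\ell/2b$, and take $q=q_\gamma$.
For any sequence $\theta_n\to2\pi$ and any sequence of genera, these data form
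an admissible sequence. So Proposition \ref{pr:gauss} and Theorem \ref{tm:seq}
apply as soon as $2\pi-\theta$ is smaller than a constant independent of $g$.
This proves (1).

\paragraph{Two particles of angle less than $\pi$.}

Take $N=2$. Given $g\geq2$ and $\theta<\pi$, set $\alpha=1-\theta/\pi$ and
$\ell=2\pi\alpha/\lambda$. Take two copies of an oriented hyperbolic surface
of genus $g$ with one geodesic boundary component, of length $\pi\ell/2b$.
Glue them by an orientation-reversing isometry of the boundary. The resulting
surface $\Sigma$ has a holomorphic involution $\sigma$ exchanging the two
copies. It acts on the collar of the gluing curve $\gamma$ by
$\zeta\mapsto-\zeta$, and its only fixed points are the marked points $0$ and
$i\ell/2$.

The quotient $\Sigma/\sigma$ has genus $g$. The differential $q_\gamma$ is
invariant, so it descends to a differential with at most simple poles at the
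two branch points. This defines a point $m_{g,\theta}\in T^*\cT_{g,2}$.

A point $m\in T^*\cT_{g,2}$ close to $m_{g,\theta}$ lifts to a nearby
hyperbolic metric on $\Sigma$ and a nearby holomorphic quadratic differential
$q$, both invariant under $\sigma$. The geodesic isotopic to $\gamma$ is
reversed by $\sigma$, so it still contains the two fixed points, in antipodal
position. Its length and its Petersson series depend continuously on $m$.

Suppose that (2) fails for a sequence $(g_n,\theta_n)$ with $\theta_n\to\pi$.
Then we can choose points $m_n$, as close as we wish to $m_{g_n,\theta_n}$,
which do not correspond to an almost-Fuchsian manifold with $k\leq k_0$ and
without CMC foliation. If they are close enough, their lifts form an
admissible sequence.

For $n$ large, Proposition \ref{pr:gauss} gives an almost-Fuchsian manifold
$M_n$ with $k\leq k_0$, on which $\sigma$ acts isometrically. The quotient
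$M_n/\sigma$ has two particles of angle $\pi(1-\alpha)=\theta_n$, and it is the
almost-Fuchsian manifold associated to $m_n$. A CMC foliation of $M_n/\sigma$
would lift to a CMC foliation of $M_n$, in the sense of Definition
\ref{df:fol}. By Theorem \ref{tm:seq} there is none. This contradicts the
choice of $m_n$, and proves (2). \qed

\paragraph{A question.}

The construction needs the line mass $\lambda$ in (\ref{eq:kink}) to be
positive. It therefore gives nothing when $\alpha=0$, and it only applies to
angles just below $\pi$ or $2\pi$.

\begin{question}
For which $\theta\in(0,2\pi]$ does every almost-Fuchsian manifold with
particles of angle $\theta$ have a CMC foliation?
\end{question}

The case $\theta=2\pi$ is Thurston's conjecture. Theorem \ref{tm:main}
excludes the intervals $(\pi-\epsilon,\pi)$ and $(2\pi-\epsilon,2\pi)$.

\end{document}
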